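\documentclass{amsart}
\usepackage{amssymb,amsmath,microtype}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\dr}{\mathbf d}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\fl}{fl}
\allowdisplaybreaks

\title{The geometrisation of $\Z$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
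We prove that the category of $\Z$-graded manifolds, with coordinates of arbitrary positive and negative degrees, is equivalent to a category of ordinary multiple vector bundles: those with a signed symmetry and with an identification of their mixed cores with tangent bundles. This extends the geometrisations of $\N$-manifolds due to Jotz Lean in degree $2$ and to Heuer and Jotz in degree $n$.

We then show that graded Poisson brackets of any degree correspond to ordinary linear Poisson structures, homological vector fields to commuting sections, and their compatibility to coisotropy. For $\N$-manifolds of degree $n$ we also work with a single $n$-fold vector bundle $D$. For every $n$, we find that Lie $n$-algebroids are equivalent to integrable relations in $(TD)^{n+1}$, which are coisotropic for Poisson Lie $n$-algebroids and Lagrangian for symplectic ones.
\end{abstract}

\maketitle
\tableofcontents

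\section{Introduction}

Many structures of Poisson geometry and gauge theory have their shortest description in terms of graded manifolds. Lie algebroids are homological vector fields on $\N$-manifolds of degree $1$, Courant algebroids are symplectic homological vector fields in degree $2$ \cite{Roytenberg02}, and the Batalin--Vilkovisky formalism uses coordinates of both positive and negative degree \cite{AKSZ97}. To \emph{geometrise} a class of graded manifolds is to replace it, morphisms included, with an equivalent category of ordinary manifolds with additional structure.

Jotz Lean \cite{Jotz18} proved that $\N$-manifolds of degree $2$ are equivalent to involutive double vector bundles, and that Poisson brackets of degree $-2$ correspond to linear Poisson structures for which the involution is anti-Poisson; see also \cite{delCarpio15}. Lie $2$-algebroids correspond to VB-Courant algebroids \cite{LiBland12,Jotz19}. Heuer and Jotz \cite{HeJo23} extended the first of these equivalences to all degrees $n$, using $n$-fold vector bundles with a signed action of the symmetric group. Grabowska, Grabowski and Rotkiewicz \cite{GrGrRo25} gave a canonical construction of this functor by polarisation and parity reversion, within a theory that covers all $\N$-weighted superbundles. Related descriptions can be found in \cite{BrGrRo16,Vishnyakova19,Vishnyakova24}, and one by coalgebra bundles in \cite{BuCuMe}.

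Two problems remain. First, all these equivalences require the degrees to be non-negative. When both signs occur, functions of a fixed degree are formal power series, and the functions of degree $0$ are no longer functions on the base. Guarin Escudero and Kotov \cite{GuKo26} obtain in this setting a functor from graded vector bundles with homogeneous maps to finite-dimensional $\Z$-manifolds that is full and surjective on objects, but it forgets flat terms and is not an equivalence. Second, Heuer and Jotz present their theorem as groundwork for the geometrisation of Lie $n$-algebroids and of their Poisson and symplectic versions, which they leave open. Lie $n$-algebroids can be described by higher brackets \cite{BoPo13}, but only after the choice of a splitting.

This paper solves both problems. We consider families of multiple vector bundles $D_S$ indexed by finite sets $S$ whose elements carry a sign. For two elements of the same sign, we require the corresponding double vector bundle to be involutive, exactly as in \cite{Jotz18}. For two elements $s,t$ of opposite signs, we require its core to be identified with the tangent bundle of its double base $D_{S\setminus\{s,t\}}$, compatibly with the canonical flip of double tangent bundles. We call such a family a \emph{soldered multiple vector bundle}. Our main result is that these objects form a category equivalent to that of $\Z$-manifolds with finitely many coordinates in each degree. No bound on the degrees is needed. The equivalence extends as in the first three rows below, for every $m\in\Z$. The last three rows hold for every $n\geq1$ and involve only one symmetric $n$-fold vector bundle $D$.

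\begin{center}\small
\begin{tabular}{l|l}
Graded geometry & Ordinary geometry\\ \hline
Poisson bracket of degree $-m$ & linear Poisson structures on the $D_S$ with $|S|=m$\\
homological vector field & commuting sections $D_S\to D_{S\sqcup\{t\}}$\\
compatible pair of these & the sections are coisotropic\\ \hline
Poisson $[n]$-manifold & linear Poisson structure on $D$, odd under transpositions\\
Lie $n$-algebroid & integrable bracket relation $\kappa\subseteq(TD)^{n+1}$\\
Poisson Lie $n$-algebroid & $\kappa$ is coisotropic
\end{tabular}
\end{center}

\noindent In the symplectic case, ``Poisson'' becomes ``symplectic'' and ``coisotropic'' becomes ``Lagrangian''.

\medskip

Our functor evaluates a graded manifold on Grassmann algebras. This idea goes back to Schwarz, A.~Voronov and Molotkov in supergeometry; see \cite{BaCaFi09,BrIbPo19}. Sch\"utt \cite{Schutt18} showed that the Grassmann points of a supermanifold form multilinear bundles. What we add is a characterisation of the resulting objects and morphisms, in the $\Z$-graded case, by axioms on multiple vector bundles that do not refer to a graded local model. Our formula for the Poisson structures is a finite-dimensional instance of the transgression in \cite{AKSZ97}, and Poisson $n$-fold vector bundles appear in \cite{GrRo09}. For $n=1$, the relation $\kappa$ is the canonical involution of a Lie algebroid \cite{LeMaMa05,BuMa19}.

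\subsection*{Outline, main results and applications}

\textbf{Section \ref{sec:background}} collects background on multiple vector bundles, on $\Z$-manifolds and on signed sets.

\textbf{Section \ref{sec:equivalence}} defines soldered multiple vector bundles, identifies graded functions with families of ordinary multilinear functions, and proves the equivalence of categories (Theorem \ref{thm:main}). The known equivalences for $\N$-manifolds come out of the same proof.

\textbf{Section \ref{sec:poisson}} geometrises Poisson and symplectic brackets of any degree (Theorem \ref{thm:poisson} and Corollary \ref{cor:poisson}), and then homological vector fields and their compatibility with brackets (Theorem \ref{thm:Q}).

\textbf{Section \ref{sec:algebroids}} describes Lie $n$-algebroids and their Poisson and symplectic versions on symmetric $n$-fold vector bundles (Theorem \ref{thm:algebroid}), and ends with examples.

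\subsection*{Notation and conventions}

Ordinary manifolds are real, smooth and finite-dimensional, and base manifolds are connected. Parity is degree modulo $2$. The differential $\dr F$ of a vector-valued function $F$ on a manifold $X$ is regarded as a function on $TX$. Pullbacks along bundle projections are often omitted. We write $\fl\colon TTX\to TTX$ for the canonical flip, so that $\dr\dr F\circ\fl=\dr\dr F$. The \emph{tangent lift} of a Poisson structure on $X$ is the Poisson structure on $TX$ with
\[
\{\dr F,\dr G\}=\dr\{F,G\},\qquad \{\dr F,G\}=\{F,G\},
\]
and with zero bracket between two functions pulled back from $X$. The cardinality of $S$ is $\#S$.

\section{Background and definitions on multiple vector bundles and $\Z$-manifolds}\label{sec:background}

\subsection{Multiple vector bundles}\label{sec:mvb}

Let $S$ be a finite set. Following \cite{GrRo09}, an \textbf{$S$-fold vector bundle} is a manifold $D$ with one vector bundle structure for each $s\in S$, such that the scalar multiplications $h^s_\lambda$, $\lambda\in\R$, commute with each other. Morphisms are smooth maps that intertwine these \emph{homotheties}. The \textbf{face} $D_I$, for $I\subseteq S$, is the image of $\prod_{s\notin I}h_0^s$, and $M=D_\emptyset$ is the base. A function $F$ has \textbf{weight} $I$ if $F\circ h^s_\lambda=\lambda F$ for $s\in I$ and $F\circ h^s_\lambda=F$ for $s\notin I$. It is \textbf{multilinear} if it has weight $S$.

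Multiple vector bundles have homogeneous coordinates \cite{GrRo09} and admit global decompositions \cite{HeJo20,HeJo23}. Hence, over any contractible open $U\subseteq M$, there is a diffeomorphism
\[
D|_U\simeq U\times\prod_{\emptyset\neq I\subseteq S}\R^{\rho_I}
\]
in which the coordinates $y_I$ of the $I$-th factor have weight $I$. By Taylor's formula, the multilinear functions form a free $C^\infty(U)$-module. A basis is given by the monomials $y_{I_1}\cdots y_{I_k}$, where the \emph{blocks} $I_1,\dots,I_k$ form a partition of $S$.

For $s\neq t$ in $S$, set $S_{st}=S\setminus\{s,t\}$. The \textbf{core}
\[
C_{st}=\{e\in D\mid h^s_0e=h^t_0e\}
\]
is the zero locus of the coordinates whose weight contains exactly one of $s,t$. It is a vector bundle over $D_{S_{st}}$, with scalar multiplication $h^s=h^t$. A basis monomial vanishes on $C_{st}$ if $s$ and $t$ lie in different blocks. The other monomials restrict to a basis of the multilinear functions on $C_{st}$.

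The \textbf{ultracore} is the intersection of all cores (it is $D$ if $\#S=1$). It is a vector bundle over $M$ with fibre coordinates $y_S$. Morphisms are triangular in homogeneous coordinates. So a morphism that is an isomorphism on all proper faces and on the ultracore is an isomorphism.

\subsection{$\Z$-manifolds}

Fix non-negative integers $r_d$ for $d\in\Z$. A \textbf{graded domain} $\U$ consists of an open set $U\subseteq\R^{r_0}$ and graded commuting coordinates $x^a$, of which $r_d$ have degree $d$. Those of degree $0$ are the coordinates of $U$. We write $|a|$ for the degree of $x^a$. Let $P^{i,j}(U)$ be the $C^\infty(U)$-span of the monomials in the coordinates of non-zero degree whose factors of positive degree have total degree $i$, and whose factors of negative degree have total degree $-j$. The functions of degree $d$ on $\U$ are the series in
\[
C^\infty(\U)^d=\prod_{i-j=d}P^{i,j}(U).
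\]
A morphism of graded domains is given by substituting for each coordinate a function of the same degree, such that the $P^{0,0}$-parts map base to base. Smooth coefficients are expanded in Taylor series.

A \textbf{$\Z$-manifold} $\M$ over $M$ is a sheaf $C^\infty(\M)$ glued from graded domains by such isomorphisms. Morphisms are locally morphisms of graded domains. A \textbf{vector field} is a homogeneous derivation that is locally of the form $\sum_aX^a\partial_a$, where $\partial_a$ is the left derivative. These are the $\Z$-manifolds of finite graded dimension of \cite{KoSa24}, with morphisms and derivations continuous for the filtration by $i$. For finitely many coordinates continuity is automatic, and this is the category of \cite{Vysoky22}. An \textbf{$[n]$-manifold} is a $\Z$-manifold whose coordinates have degrees in $\{0,\dots,n\}$.

A \textbf{skew bracket of degree $-m$} is a bilinear operation on $C^\infty(\M)$ such that $\{f,\cdot\}$ is a vector field of degree $|f|-m$ and
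\[
\{f,g\}=-(-1)^{(|f|-m)(|g|-m)}\{g,f\}.
\]
In a chart it is determined by the functions $\{x^a,x^b\}$, which can be prescribed freely subject to degree and skew-symmetry. It is \textbf{Poisson} if
\[
\operatorname{Jac}(f,g,h)=\{f,\{g,h\}\}-\{\{f,g\},h\}-(-1)^{(|f|-m)(|g|-m)}\{g,\{f,h\}\}
\]
vanishes. A Poisson bracket is \textbf{symplectic} if for every $d$ the matrix $(\{x^a,x^b\}|_M)_{|a|=d,\,|b|=m-d}$ is invertible.

A vector field $Q$ of degree $1$ is \textbf{homological} if $Q^2=0$. It is \textbf{compatible} with the bracket if
\[
\Delta(f,g)=Q\{f,g\}-\{Qf,g\}-(-1)^{|f|-m}\{f,Qg\}
\]
vanishes. Both $\operatorname{Jac}$ and $\Delta$ are derivations in each argument, so their vanishing can be tested on coordinates.

A \textbf{Poisson $[n]$-manifold} is an $[n]$-manifold with a Poisson bracket of degree $-n$. A \textbf{Lie $n$-algebroid} is an $[n]$-manifold with a homological vector field. A \textbf{Poisson (symplectic) Lie $n$-algebroid} has in addition a compatible Poisson (symplectic) bracket of degree $-n$.

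\subsection{Signed sets}

A \textbf{signed set} is a finite set $S$ with a sign $|s|=\pm1$ for each element. Its degree is $|S|=\sum_{s\in S}|s|$. An \textbf{opposite pair} $(s,t)$ consists of a positive element $s$ and a negative element $t$. The set $S$ is \textbf{mixed} if it contains an opposite pair, and \textbf{pure} otherwise. Bijections of signed sets always preserve signs. Thus $S$ is determined up to bijection by $|S|$ and $\#S$.

Let $\Lambda_S$ be the Grassmann algebra with generators $\theta_s$ of degree $|s|$. An \textbf{orientation} of $I\subseteq S$ is a choice of one of the two elements $\theta_I=\pm\prod_{s\in I}\theta_s$. We set $L_I=\R\theta_I$, so that $\Lambda_S=\bigoplus_IL_I$. For oriented $S$, we write $\int_S\gamma$ for the coefficient of $\theta_S$ in $\gamma\in\Lambda_S$.

A \textbf{monomial map} $\psi\colon S\to S'$ is a graded algebra morphism $\Lambda_S\to\Lambda_{S'}$ that sends generators to multiples of generators, with no generator of $\Lambda_{S'}$ being reached twice by a non-zero multiple. Monomial maps are the composites of inclusions, bijections, projections (which set some generators to zero) and homotheties $h^s_\lambda\colon\theta_s\mapsto\lambda\theta_s$.

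\section{$\Z$-manifolds and soldered multiple vector bundles}\label{sec:equivalence}

\subsection{Soldered multiple vector bundles}

\begin{definition}\label{def:sym}
A \textbf{symmetric multiple vector bundle} is a functor $S\mapsto D_S$ from signed sets and monomial maps to manifolds, such that:
\begin{itemize}
\item[(S1)] for $s\in S$, the projection $D_S\to D_{S\setminus\{s\}}$ is a vector bundle with scalar multiplication $h^s$;
\item[(S2)] for $s\neq t$ in $S$ of the same sign, the transposition $(s\,t)$ acts as $-1$ on the core $C_{st}\subseteq D_S$.
\end{itemize}
A \textbf{symmetric $n$-fold vector bundle} is such a functor defined only on the sets with at most $n$ elements, all of them positive. Morphisms are natural transformations.
\end{definition}

We use the same letter for a monomial map and for its image under the functor. Each $D_S$ is an $S$-fold vector bundle over $M=D_\emptyset$, and the inclusions identify its faces with the manifolds $D_I$. A symmetric $n$-fold vector bundle amounts to the single manifold $D_{\underline n}$, where $\underline n=\{1,\dots,n\}$, with its homotheties and the action of the symmetric group. This is the signed symmetry of \cite{HeJo23}, called skew-symmetry in \cite{GrGrRo25}. For $n=2$ it is an involutive double vector bundle.

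\begin{definition}\label{def:sold}
A \textbf{soldering} of a symmetric multiple vector bundle $D$ is a family of vector bundle isomorphisms
\[
c_{st}\colon TD_{S_{st}}\longrightarrow C_{st}\subseteq D_S
\]
over the identity of $D_{S_{st}}$, one for each opposite pair $(s,t)$ in each signed set $S$, such that:
\begin{itemize}
\item[(T1)] $\psi\circ c_{st}=c_{s't'}\circ T\psi_0$ for each monomial map $\psi\colon S\to S'$ with $\psi\theta_s=\theta_{s'}$ and $\psi\theta_t=\theta_{t'}$, where $\psi_0\colon S_{st}\to S'_{s't'}$ is the restriction of $\psi$;
\item[(T2)] $c_{st}\circ Tc_{s't'}=c_{s't'}\circ Tc_{st}\circ\fl$ on $TTD_{S\setminus\{s,t,s',t'\}}$, for any two disjoint opposite pairs in $S$.
\end{itemize}
We call $(D,c)$ a \textbf{soldered multiple vector bundle}. A morphism of such objects is a natural transformation $\Omega$ with $\Omega_S\circ c_{st}=c_{st}\circ T\Omega_{S_{st}}$.
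\end{definition}

\subsection{The functor $\G$}

Let $\M$ be a $\Z$-manifold. The algebra $\Lambda_S$ is the function algebra of a graded domain over a point. Let $\G_S(\M)$ be the set of morphisms $p$ from this domain to $\M$. Each function $f$ on $\M$ defines a map
\[
\hat f\colon\G_S(\M)\to\Lambda_S^{|f|},\qquad \hat f(p)=p^*f,
\]
and $\widehat{fg}=\hat f\hat g$. In a chart, $p$ is the same as the collection of the values
\[
\hat x^a=\sum_{I\subseteq S,\ |I|=|a|}x^a_I\,\theta_I .
\]
There are finitely many components $x^a_I$. Each $\hat f$ is a smooth function of them, given by a finite Taylor expansion. So $\G_S(\M)$ is a manifold with coordinates $x^a_I$, and we have the chain rule
\begin{equation}\label{eq:chain}
\dr\hat f=\sum_a\dr\hat x^a\cdot\widehat{\partial_af}.
\end{equation}

Monomial maps act on $\G_S(\M)$ by composition. The coordinate $x^a_I$ has weight $I$, which gives (S1). A transposition of two elements of $I$ changes the sign of $\theta_I$, which gives (S2). For an opposite pair $(s,t)$, the element $\theta_s\theta_t$ has degree $0$ and square $0$. We define $c_{st}$ by
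\begin{equation}\label{eq:soldering}
\hat f\circ c_{st}=\hat f+\theta_s\theta_t\,\dr\hat f .
\end{equation}
Imposing this for the coordinates defines an isomorphism onto $C_{st}$. By \eqref{eq:chain} it then holds for all $f$, so $c_{st}$ does not depend on the chart. Axiom (T1) is clear. Put $\tau=\theta_s\theta_t$ and $\tau'=\theta_{s'}\theta_{t'}$. Both sides of (T2) send a point with coordinates $(x,\dot x;x',\dot x')$ to $x+\tau'\dot x+\tau x'+\tau\tau'\dot x'$. Morphisms of $\Z$-manifolds act by composition as well. We have thus defined a functor $\G$ from $\Z$-manifolds to soldered multiple vector bundles.

\subsection{Geometric interpretation of the graded functions}

\begin{definition}
Let $D$ be a soldered multiple vector bundle and let $U\subseteq M$ be open. A \textbf{graded function of degree $d$} over $U$ is a family $F$ of smooth maps $D_S|_U\to\Lambda_S^d$ with
\begin{equation}\label{eq:gradedfunction}
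F\circ\psi=\psi\circ F,\qquad F\circ c_{st}=F+\theta_s\theta_t\,\dr F
\end{equation}
for all monomial maps and all opposite pairs. Under the pointwise product, graded functions form a sheaf $\mathcal A(D)$ of graded algebras on $M$.
\end{definition}

We write $F^I\colon D_I\to L_I$ for the top component of $F$ on $D_I$. We call a map $D_I\to L_I$ \textbf{alternating} if it is multilinear and $\Aut(I)$-equivariant. The \textbf{average} of a multilinear map $H\colon D_I\to L_I$ is the mean of the maps $\sigma^{-1}\circ H\circ\sigma$ over $\sigma\in\Aut(I)$. It is alternating.

\begin{lemma}\label{lem:top}
Graded functions of degree $d$ are equivalent to families of multilinear maps $F^I\colon D_I\to L_I$, for $|I|=d$, that are equivariant under bijections and satisfy
\begin{equation}\label{eq:top}
F^I\circ c_{st}=\theta_s\theta_t\,\dr F^{I_{st}}
\end{equation}
for all opposite pairs in $I$. The same holds if only sets with at most $k$ elements are considered.
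\end{lemma}

\begin{proof}
A graded function commutes with projections, so $F=\sum_{I\subseteq S}F^I\circ\pr_I$ on $D_S$. The stated properties are the top components of \eqref{eq:gradedfunction}.

Conversely, define $F$ by this sum. It commutes with projections, homotheties and bijections. It commutes with inclusions because a multilinear map vanishes on proper faces. Now compare the $L_I$-components of the second equation in \eqref{eq:gradedfunction}. If $I$ contains neither $s$ nor $t$, both are $F^I$. If $I$ contains exactly one of them, both vanish. If $I$ contains both, they agree by (T1) and \eqref{eq:top}.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $\U$ be a graded domain, and let $S$ have $i$ positive and $j$ negative elements.
\begin{enumerate}
\item For $g\in P^{i,j}(U)$, the map $\hat g$ vanishes on $\G_I(\U)$ unless $I$ has at least $i$ positive and $j$ negative elements.
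\item The map $g\mapsto\hat g^S$ is a bijection from $P^{i,j}(U)$ onto the alternating maps $\G_S(\U)\to L_S$ that vanish on the cores of all opposite pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
A set of degree $d>0$ has at least $d$ positive elements, and a set of degree $-d$ has at least $d$ negative ones. This gives (1). It also shows that for $g=\varphi\,x^{a_1}\cdots x^{a_k}\in P^{i,j}(U)$, with $\varphi\in C^\infty(U)$ and all $|a_l|\neq0$,
\begin{equation}\label{eq:monomial}
\hat g^S=\varphi\sum (x^{a_1}_{I_1}\theta_{I_1})\cdots(x^{a_k}_{I_k}\theta_{I_k}),
\end{equation}
where the sum is over the ordered partitions of $S$ into \emph{pure} blocks with $|I_l|=|a_l|$.

By \S\ref{sec:mvb}, the multilinear maps that vanish on the cores of all opposite pairs are the combinations of the monomials with only pure blocks. The group $\Aut(S)$ acts transitively on the ordered partitions in \eqref{eq:monomial}, and it permutes the corresponding summands accordingly. So the average of a summand is a positive multiple of the whole sum. This proves surjectivity.

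Different monomials $x^{a_1}\cdots x^{a_k}$ give sums that involve disjoint sets of basis monomials. Within one sum, two summands involve the same basis monomial only if they differ by permuting the blocks of repeated coordinates. In a non-zero monomial, repeated coordinates are even, so these summands are equal and do not cancel. This proves injectivity.
\end{proof}

\begin{proposition}\label{prop:functions}
The map $f\mapsto\hat f$ is an isomorphism of sheaves of graded algebras $C^\infty(\M)\to\mathcal A(\G(\M))$.
\end{proposition}

\begin{proof}
We may work in a chart. Let $f\neq0$ be homogeneous, let $g\in P^{i,j}(U)$ be its non-zero term with smallest $i$, and take $S$ as in Lemma \ref{lem:poly}. Then $\hat f^S=\hat g^S\neq0$, so the map is injective.

Let $F$ be a graded function of degree $d$ that vanishes on all sets with fewer than $k$ elements. If no signed set has degree $d$ and $k$ elements, then $F$ vanishes on the sets with $k$ elements too. Otherwise, let $S$ be such a set. By \eqref{eq:top}, the alternating map $F^S$ vanishes on the cores of all opposite pairs. Hence $F^S=\hat g^S$ for some $g\in P^{i,j}(U)$ with $i-j=d$ and $i+j=k$. Then $F-\hat g$ vanishes on all sets with at most $k$ elements.

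Starting from an arbitrary $F$ and $k=0$, this produces a series $f$ with one term in each $P^{i,j}(U)$, $i-j=d$. By Lemma \ref{lem:poly}(1), only finitely many terms contribute on a given signed set, and $\hat f=F$.
\end{proof}

\subsection{Charts for soldered multiple vector bundles}

The next proposition is the main step. The treatment of pure sets is the usual construction of adapted coordinates for symmetric multiple vector bundles (compare \cite{GrGrRo25}). The soldering is needed for the mixed sets.

\begin{proposition}\label{prop:charts}
Let $D$ be a soldered multiple vector bundle and let $U\subseteq M$ be a contractible coordinate domain. Then $D|_U\simeq\G(\U)$ for a graded domain $\U$ over $U$.
\end{proposition}

\begin{proof}
By induction on $k$, we construct graded functions $x^a$ with $-k\leq|a|\leq k$, defined on the sets with at most $k$ elements, such that
\[
x=(x^a)\colon D_S|_U\to\G_S(\U)
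\]
is a diffeomorphism whenever $\#S\leq k$. Here $\U$ has one coordinate for each $x^a$; coordinates added at later steps do not affect $\G_S(\U)$. By \eqref{eq:gradedfunction}, the maps $x$ then commute with monomial maps and solderings, which proves the claim.

For $k=0$, take coordinates on $U$. Let $k\geq1$, and fix one set $S$ in each bijection class with $\#S=k$. By Lemma \ref{lem:top}, it suffices to give alternating top components on $D_S$ satisfying \eqref{eq:top}, for the functions of degree $|S|$. The resulting map $x$ is a morphism of $S$-fold vector bundles, and it is an isomorphism on all proper faces. It will remain to check it on the ultracore.

\medskip
\emph{Pure sets.} Here $|S|=\pm k$, and we introduce the functions of this degree. They vanish on smaller sets, and \eqref{eq:top} is empty. Choose multilinear maps $D_S|_U\to L_S$ that restrict to a system of linear fibre coordinates on the ultracore. By (S2), each transposition acts as $-1$ on the ultracore, as it does on $L_S$. So averaging does not change these restrictions. We take the averages as the top components of the new functions. Then $x$ is an isomorphism on the ultracore.

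\medskip
\emph{Mixed sets.} Here the functions of degree $|S|$ already exist on smaller sets and must be extended. Let $F$ be one of them. For each opposite pair in $S$, put
\[
\phi_{st}=\theta_s\theta_t\,\dr F^{S_{st}}\circ c_{st}^{-1}\colon C_{st}\to L_S .
\]
By (T1) and the linearity of $c_{st}$, these maps are multilinear, and
\begin{equation}\label{eq:phi}
\phi_{\sigma(s)\sigma(t)}\circ\sigma=\sigma\circ\phi_{st}\qquad\text{for }\sigma\in\Aut(S).
\end{equation}
We claim that any two of them agree on the intersection of their domains.

Suppose first that the two pairs overlap, say they are $(s,t)$ and $(s,t')$. A point $e\in C_{st}\cap C_{st'}$ lies in $C_{tt'}$. So $\sigma=(t\,t')$ sends $e$ to $h^t_{-1}e$ by (S2). Multilinearity and \eqref{eq:phi} give
\[
-\phi_{st'}(e)=\phi_{st'}(\sigma e)=\sigma\phi_{st}(e)=-\phi_{st}(e).
\]
The case of pairs $(s,t)$ and $(s',t)$ is the same.

Suppose next that $(s,t)$ and $(s',t')$ are disjoint, and let $R=S\setminus\{s,t,s',t'\}$. By (T1), a point $e=c_{st}(v)$ lies in $C_{s't'}$ if and only if $Th^{s'}_0v=Th^{t'}_0v$. In homogeneous coordinates, this says that $v$ is tangent to the core $C_{s't'}$ of $D_{S_{st}}$. Hence $v=Tc_{s't'}(w)$ for some $w\in TTD_R$. By \eqref{eq:top} for $S_{st}$,
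\[
\phi_{st}(e)=\theta_s\theta_t\theta_{s'}\theta_{t'}\,\dr\dr F^R(w).
\]
By (T2), we also have $e=c_{s't'}(Tc_{st}(\fl w))$. Therefore $\phi_{s't'}(e)=\theta_{s'}\theta_{t'}\theta_s\theta_t\,\dr\dr F^R(\fl w)=\phi_{st}(e)$, and the claim is proved.

Now choose homogeneous coordinates on $D_S|_U$. Each $\phi_{st}$ is a combination of the basis monomials in which $s$ and $t$ share a block. By the claim, a monomial has the same coefficient in all the $\phi_{st}$ in which it can occur. Give each monomial this coefficient, and give the monomials with only pure blocks the coefficient $0$. We obtain a multilinear map on $D_S|_U$ that restricts to every $\phi_{st}$. By \eqref{eq:phi}, its average has the same restrictions. We take this average as $F^S$, so that \eqref{eq:top} holds.

Finally, fix an opposite pair in $S$. We have $x\circ c_{st}=c_{st}\circ Tx$, and $x$ is a diffeomorphism on $D_{S_{st}}$. So $x$ is an isomorphism on $C_{st}$, and hence on the ultracore.
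\end{proof}

\subsection{Equivalence of categories}

\begin{theorem}\label{thm:main}
The functor $\G$ is an equivalence from the category of $\Z$-manifolds to the category of soldered multiple vector bundles. A quasi-inverse sends $D$ to the sheaf $\mathcal A(D)$ on $D_\emptyset$.
\end{theorem}

\begin{proof}
Let $\Omega\colon\G(\M)\to\G(\M')$ be a morphism, and let $y^b$ be local coordinates on $\M'$. Each $\hat y^b\circ\Omega$ is a graded function. By Proposition \ref{prop:functions}, it equals $\hat\mu^b$ for a unique function $\mu^b$ on $\M$. The substitution $y^b\mapsto\mu^b$ is the unique local morphism that induces $\Omega$. By uniqueness these local morphisms glue. So $\G$ is fully faithful.

Now let $D$ be a soldered multiple vector bundle. By Propositions \ref{prop:charts} and \ref{prop:functions}, the sheaf $\mathcal A(D)$ is locally isomorphic to the function sheaf of a graded domain. By full faithfulness, the changes of charts are isomorphisms of graded domains. So $\mathcal A(D)$ is a $\Z$-manifold $\M$. The map that sends $e\in D_S$ to the evaluation $F\mapsto F(e)$ is, in each chart, the isomorphism of Proposition \ref{prop:charts}. Hence $D\simeq\G(\M)$, naturally in $D$.
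\end{proof}

If we use only positive sets with at most $n$ elements, then there are no opposite pairs, and the same proofs give the following. The equivalence is the theorem of \cite{HeJo23}, and that of \cite{Jotz18} for $n=2$.

\begin{corollary}\label{cor:n}
The functor $\M\mapsto\G_{\underline n}(\M)$ is an equivalence from $[n]$-manifolds to symmetric $n$-fold vector bundles. For $d\leq n$, the functions of degree $d$ on $\M$ are the alternating maps $\G_{\underline d}(\M)\to L_{\underline d}$.
\end{corollary}

\begin{remark}
In Theorem \ref{thm:main}, no bound can be put on the size of the sets, even for two coordinates. Let $y$ and $z$ have degrees $2$ and $-2$. By Lemma \ref{lem:poly}(1), the automorphism $(y,z)\mapsto(y+y^{k+1}z^k,z)$ acts trivially on $\G_S$ whenever $\#S<4k+2$.

The soldering cannot be left out either. For the ordinary manifold $\R$ we have $\G_S(\R)=\Lambda_S^0$. Doubling the nilpotent part commutes with all monomial maps and covers the identity, but it is not induced by a map $\R\to\R$.
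\end{remark}

\section{Poisson structures and homological vector fields}\label{sec:poisson}

\subsection{Poisson $\Z$-manifolds and linear Poisson structures}

For an invertible monomial map $\psi\colon S\to S'$ of oriented sets, define $\det\psi$ by $\psi\theta_S=\det(\psi)\,\theta_{S'}$. For an opposite pair in an oriented set $S$, orient $S_{st}$ by $\theta_S=\theta_s\theta_t\theta_{S_{st}}$.

\begin{definition}
A \textbf{Poisson structure of degree $-m$} on a soldered multiple vector bundle $D$ is an ordinary Poisson structure $\{\cdot\,,\cdot\}_S$ on $D_S$ for each oriented $S$ with $|S|=m$, such that:
\begin{itemize}
\item[(P1)] $\{F\circ\psi,G\circ\psi\}_S=\det(\psi)\,\{F,G\}_{S'}\circ\psi$ for all invertible monomial maps $\psi\colon S\to S'$;
\item[(P2)] $\{F,G\}_S\circ c_{st}=\{F\circ c_{st},G\circ c_{st}\}$ for all $F,G$ invariant under $h^s_{-1}h^t_{-1}$, where the right-hand side is the tangent lift of $\{\cdot\,,\cdot\}_{S_{st}}$.
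\end{itemize}
\end{definition}

Axiom (P1) says that the Poisson structure is linear over each side, and that transpositions are anti-Poisson. The core $C_{st}$ is then the fixed locus of the Poisson involution $h^s_{-1}h^t_{-1}$. Axiom (P2) says that $c_{st}$ is a Poisson diffeomorphism for the induced structure on this locus.

Let $D=\G(\M)$. We extend $f\mapsto\hat f$ to $\Lambda_S\otimes C^\infty(\M)$ by $\Lambda_S$-linearity, and we write $\mathfrak L_S$ for the part of degree $m$ of this algebra. For $|S|=m$ and $\Phi\in\mathfrak L_S$, set
\[
\br\Phi=\br\Phi_S=\int_S\hat\Phi .
\]
The function $\br{\theta_Af}$ has weight $S\setminus A$, and $\br{\theta_{S\setminus I}x^a}=\pm x^a_I$. So the functions $\br\Phi$ include coordinates on $D_S$. For $\Phi\in\mathfrak L_{S_{st}}$, equation \eqref{eq:soldering} gives
\begin{equation}\label{eq:lifts}
\br\Phi_S\circ c_{st}=\dr\br\Phi_{S_{st}},\qquad
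\br{\theta_s\theta_t\Phi}_S\circ c_{st}=\br\Phi_{S_{st}}.
\end{equation}

\begin{lemma}\label{lem:detect}
Let $h$ be a function on $\M$, and let $d_1+\dots+d_k+|h|=m$ with $k\geq1$. If $\br{\alpha_1\cdots\alpha_kh}_S=0$ for all $S$ of degree $m$ and all $\alpha_l\in\Lambda_S^{d_l}$, then $h=0$.
\end{lemma}

\begin{proof}
Given $K$ with $|K|=|h|$, take $S=A_1\sqcup\dots\sqcup A_k\sqcup K$ with $|A_l|=d_l$, and $\alpha_l=\theta_{A_l}$. This gives $\hat h^K=0$. Now apply Proposition \ref{prop:functions}.
\end{proof}

\begin{theorem}\label{thm:poisson}
For every $m\in\Z$, the formula
\begin{equation}\label{eq:bracket}
\{\br{\alpha f},\br{\beta g}\}_S=\br{\beta\alpha\{f,g\}},\qquad \alpha f,\ \beta g\in\mathfrak L_S,
\end{equation}
defines a bijection between the Poisson brackets of degree $-m$ on $\M$ and the Poisson structures of degree $-m$ on $\G(\M)$. The bracket is symplectic if and only if all the $\{\cdot\,,\cdot\}_S$ are symplectic. A morphism $\mu$ is Poisson if and only if all the $\G_S(\mu)$ with $|S|=m$ are Poisson. Hence $\G$ induces an equivalence between the corresponding categories.
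\end{theorem}

\begin{proof}
We first show that \eqref{eq:bracket} is a bijection between skew brackets and families of bivector fields satisfying (P1) and (P2).

\medskip
\emph{From brackets to bivector fields.} Extend a skew bracket to $\Lambda_S\otimes C^\infty(\M)$ by
\[
\{\alpha f,\beta g\}=(-1)^{(|f|-m)|\beta|}\alpha\beta\{f,g\}.
\]
On $\mathfrak L_S$ this equals $\beta\alpha\{f,g\}$ and is skew-symmetric. For $\Phi\in\mathfrak L_S$, the operator $\{\Phi,\cdot\}$ is a $\Lambda_S$-linear derivation of degree $0$. So there is a vector field $X_\Phi$ on $D_S$ with
\begin{equation}\label{eq:X}
X_\Phi(\hat g)=\widehat{\{\Phi,g\}}
\end{equation}
for all $g$: define it on coordinates and use \eqref{eq:chain}. For $|S|=m$ we get
\[
\br{\{\Phi,\Psi\}}=X_\Phi\br\Psi=-X_\Psi\br\Phi.
\]
At each point, this depends only on the differentials of $\br\Phi$ and $\br\Psi$. So a unique bivector field satisfies \eqref{eq:bracket}.

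Axiom (P1) follows from $\br{\psi\Phi}_{S'}\circ\psi=\det(\psi)\br\Phi_S$. By \eqref{eq:lifts}, (P2) holds for the functions $\br\Phi_S$ and $\br{\theta_s\theta_t\Phi}_S$ with $\Phi\in\mathfrak L_{S_{st}}$. These include all the coordinates invariant under $h^s_{-1}h^t_{-1}$. Along $C_{st}$, their differentials span the differentials of all invariant functions. So (P2) holds.

\medskip
\emph{From bivector fields to brackets.} Let a family satisfying (P1) and (P2) be given. Take homogeneous $f,g$ and a signed set $K$ with $|K|=|f|+|g|-m$. Choose signed sets $A,B$ with $|A|=m-|f|$ and $|B|=m-|g|$, and set $S=A\sqcup B\sqcup K$. Then $|S|=m$. By (P1), the bracket lowers the degree of homogeneity for each $h^s$ by one. So there is a unique multilinear $H^K\colon D_K\to L_K$ with
\begin{equation}\label{eq:H}
\{\br{\theta_Af},\br{\theta_Bg}\}_S=\int_S\theta_B\theta_AH^K .
\end{equation}
By (P1) again, $H^K$ does not depend on the orientations, it depends on $A$ and $B$ only up to bijection, and it is equivariant under bijections of $K$.

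Write $F=\br{\theta_Af}_S$ and $G=\br{\theta_Bg}_S$, and adjoin a new opposite pair $(s,t)$. If it is adjoined to $A$, then by \eqref{eq:lifts} the two new functions pull back under $c_{st}$ to $F$ and $\dr G$. By (P2), their bracket pulls back to $\{F,G\}_S$, so $H^K$ is unchanged. The same holds for $B$. Any two signed sets of the same degree become isomorphic after adjoining opposite pairs, so $H^K$ does not depend on $A$ and $B$.

If instead the pair is adjoined to $K$, the new functions pull back to $\dr F$ and $\dr G$, and their bracket to $\dr\{F,G\}_S$. This is \eqref{eq:top} for $H$. By Lemma \ref{lem:top} and Proposition \ref{prop:functions}, there is a unique function $\{f,g\}$ on $\M$ with top components $H^K$.

Formula \eqref{eq:bracket} holds for $\alpha=\theta_A$ and $\beta=\theta_B$ with $A,B$ disjoint, by \eqref{eq:H}. If $A$ and $B$ share an element $s$, both sides vanish, because the left one is homogeneous of degree $-1$ for $h^s$. Exchanging $f$ and $g$ in \eqref{eq:H} gives graded skew-symmetry.

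In a chart, let $\{\cdot\,,\cdot\}'$ be the skew bracket with $\{x^a,x^b\}'=\{x^a,x^b\}$. Its bivector fields agree with the given ones on coordinates, and so are equal to them. By Lemma \ref{lem:detect}, $\{\cdot\,,\cdot\}=\{\cdot\,,\cdot\}'$. So $\{\cdot\,,\cdot\}$ is a skew bracket, and the two constructions are inverse to each other.

\medskip
\emph{Jacobi identity and morphisms.} By \eqref{eq:bracket}, the Jacobiator of $\br{\alpha f}$, $\br{\beta g}$, $\br{\gamma h}$ is $\br{\gamma\beta\alpha\operatorname{Jac}(f,g,h)}$. The Jacobiator of a bivector field is a tensor, so it can be tested on these functions. By Lemma \ref{lem:detect}, the two Jacobi identities are equivalent. The claim on morphisms follows in the same way from $\br{\alpha f}\circ\G_S(\mu)=\br{\alpha\,\mu^*f}$.

\medskip
\emph{Non-degeneracy.} The entry $\{x^a_I,x^b_J\}_S$ vanishes unless $I\cup J=S$, and in that case it has weight $I\cap J$. For $J=S\setminus I$ it equals $\pm\{x^a,x^b\}|_M$. Order the rows by $\#I$ and the columns by $\#(S\setminus J)$. The matrix is then block triangular, and it is block diagonal at the points of $M$. It is therefore invertible everywhere if and only if all the blocks $(\{x^a,x^b\}|_M)_{|a|=|I|,\,|b|=m-|I|}$ are invertible. Every integer is the degree of a subset $I$ of some $S$ with $|S|=m$, which finishes the proof.
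\end{proof}

For $n=2$, the following corollary is the geometrisation of Poisson $[2]$-manifolds in \cite{Jotz18}.

\begin{corollary}\label{cor:poisson}
Poisson (symplectic) $[n]$-manifolds are equivalent to symmetric $n$-fold vector bundles with one Poisson (symplectic) structure on $D_{\underline n}$ that is linear over each side, and for which all transpositions are anti-Poisson.
\end{corollary}

\begin{proof}
Repeat the proof with $m=n$, $S=\underline n$ and functions of degree at most $n$, using Corollary \ref{cor:n} in place of Proposition \ref{prop:functions}. If $|f|+|g|\geq n$, then $A$, $B$ and $K$ can be chosen as a decomposition of $\underline n$, uniquely up to a permutation, and (P2) is not needed. If $|f|+|g|<n$, then $\{f,g\}$ must be $0$. In that case $A$ and $B$ always meet, so both sides of \eqref{eq:bracket} vanish. Similarly, Lemma \ref{lem:detect} holds with $S=\underline n$ when all $d_l\geq0$, because functions of negative degree are zero.
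\end{proof}

\subsection{Homological vector fields and commuting sections}

We write $S+t$ for the signed set $S$ with a new \emph{negative} element $t$ adjoined.

\begin{definition}
A \textbf{natural section} of a soldered multiple vector bundle $D$ is a family of sections $q_t\colon D_S\to D_{S+t}$ of the vector bundles $D_{S+t}\to D_S$, such that:
\begin{itemize}
\item $\psi\circ q_t=q_{t'}\circ\psi_0$ for each monomial map $\psi\colon S+t\to S'+t'$ with $\psi\theta_t=\theta_{t'}$ and restriction $\psi_0\colon S\to S'$;
\item $q_t\circ c=c\circ Tq_t$, where $c$ is the soldering of any opposite pair in $S$.
\end{itemize}
It is \textbf{flat} if $q_{t'}\circ q_t=q_t\circ q_{t'}$ as maps $D_S\to D_{S+t+t'}$.
\end{definition}

We extend a vector field $Q$ of degree $1$ to $\Lambda_S\otimes C^\infty(\M)$ by $Q(\alpha f)=(-1)^{|\alpha|}\alpha\,Qf$. Given a skew bracket of degree $-m$ and $\Phi=\alpha f$, $\Psi=\beta g$ in $\mathfrak L_S$, the sign rules give
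\begin{equation}\label{eq:Delta}
Q\{\Phi,\Psi\}-\{Q\Phi,\Psi\}-\{\Phi,Q\Psi\}=(-1)^{|\alpha|+|\beta|}\beta\alpha\,\Delta(f,g).
\end{equation}

\begin{theorem}\label{thm:Q}
Let $\M$ be a $\Z$-manifold and $D=\G(\M)$.
\begin{enumerate}
\item The formula $\hat f\circ q_t=\hat f+\theta_t\widehat{Qf}$ defines a bijection between the vector fields $Q$ of degree $1$ on $\M$ and the natural sections $q$ of $D$. A morphism $\mu$ relates two vector fields if and only if $\G(\mu)$ intertwines their sections.
\item $Q$ is homological if and only if $q$ is flat.
\item Let $\M$ have a Poisson bracket of degree $-m$. Then $Q$ is compatible with it if and only if $q_t(D_S)$ is coisotropic in $D_{S+t}$ for all $S$ with $|S|=m+1$. If the bracket is symplectic, this holds if and only if these submanifolds are Lagrangian.
\end{enumerate}
In particular, $\Z$-manifolds with a homological vector field are equivalent to soldered multiple vector bundles with a flat natural section.
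\end{theorem}

\begin{proof}
(1) Given $Q$, define $q_t$ by the formula for the coordinates. Since $\theta_t^2=0$, Taylor's formula gives it for all $f$. Naturality follows from \eqref{eq:gradedfunction} for $\hat f$ and $\widehat{Qf}$.

Conversely, since $q_t$ is a section, we can write $\hat x^a\circ q_t=\hat x^a+\theta_tF^a$ with unique maps $F^a\colon D_S\to\Lambda_S^{|a|+1}$. Naturality says that the $F^a$ do not depend on $t$ and satisfy \eqref{eq:gradedfunction}. So $F^a=\hat Q^a$ by Proposition \ref{prop:functions}, and $\sum_aQ^a\partial_a$ is the unique local vector field that induces $q$. These local vector fields glue. The claim on morphisms follows from the formula and the injectivity of $f\mapsto\hat f$.

(2) We have
\[
\hat f\circ q_{t'}\circ q_t=\hat f+(\theta_t+\theta_{t'})\widehat{Qf}+\theta_{t'}\theta_t\widehat{Q^2f}.
\]
Exchanging $t$ and $t'$ changes only the sign of the last term.

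(3) For $\Phi\in\mathfrak L_S$, put $C_\Phi=\br{\Phi-\theta_tQ\Phi}_{S+t}$. This function vanishes on $q_t(D_S)$. For $\Phi=\theta_{S\setminus I}x^a$ it is $\pm x^a_{I+t}$ plus a function on $D_S$. So the $C_\Phi$ contain a system of defining equations for $q_t(D_S)$. By \eqref{eq:bracket} and \eqref{eq:Delta}, for $\Phi=\alpha f$ and $\Psi=\beta g$,
\[
\{C_\Phi,C_\Psi\}=\br{\{\Phi,\Psi\}-\theta_t\{Q\Phi,\Psi\}-\theta_t\{\Phi,Q\Psi\}}
=C_{\{\Phi,\Psi\}}\pm\br{\theta_t\beta\alpha\,\Delta(f,g)}.
\]
The last term is the pullback of $\pm\br{\beta\alpha\,\Delta(f,g)}_S$ from $D_S$. So the sections are coisotropic if and only if all these functions vanish. By Lemma \ref{lem:detect} for $m+1$, this means $\Delta=0$.

In the symplectic case $r_d=r_{m-d}$. The rank of $D_{S+t}\to D_S$ is then $\sum_{I\subseteq S}r_{|I|-1}=\sum_{I\subseteq S}r_{|S\setminus I|}=\dim D_S$, so the sections have half dimension.
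\end{proof}

\section{Lie $n$-algebroids and bracket relations}\label{sec:algebroids}

Theorem \ref{thm:Q} applies to Lie $n$-algebroids, but it uses negative elements, which are absent from Corollary \ref{cor:n}. In this section we describe the homological vector field on the symmetric $n$-fold vector bundle itself. All signed sets are now positive.

\subsection{Bracket relations}

Let $D$ be a symmetric $n$-fold vector bundle. For $\#S>n$, define $D_S$ as the space of families of points $p_I\in D_I$, for $I\subseteq S$ with $\#I\leq n$, that are compatible with the projections. If $D$ comes from the $[n]$-manifold $\M$, then $D_S=\G_S(\M)$, because all coordinates $x^a_I$ have $\#I\leq n$.

Let $N=\{1,\dots,n+1\}$, and write $N_s=N\setminus\{s\}$. Sending a point $p$ to its faces $p_s$ embeds $D_N$ in
\[
P=\prod_{s\in N}D_{N_s}\simeq(D_{\underline n})^{n+1}.
\]
Consider the vector bundle $J=TP|_{D_N}$. Its elements over $p$ are the tuples $v=(v_s)_{s\in N}$ with $v_s\in T_{p_s}D_{N_s}$. The permutations of $N$ act on $J$ by their tangent maps. We let $h^s_\lambda$ act on $J$ by multiplying $v_s$ by $\lambda$, and by applying $Th^s_\lambda$ to the other entries.

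For $s\neq s'$, the transposition $\sigma=(s\,s')$ identifies the two vector bundles $D_{N_s}\to D_{N_{ss'}}$ and $D_{N_{s'}}\to D_{N_{ss'}}$. Each $e$ in the fibre through $p_s$ defines a tuple in $J_p$: its entry $v_s$ is the vertical lift of $e$, its entry $v_{s'}$ is the vertical lift of $\sigma e$, and its other entries are zero. Let $\mathcal K\subseteq J$ be the span of all these tuples. It is a subbundle by Lemma \ref{lem:kernel} below.

\begin{definition}
A \textbf{bracket relation} on $D$ is an affine subbundle $\kappa\subseteq J$ over $D_N$ that is modelled on $\mathcal K$ and is invariant under permutations and homotheties. A morphism must send bracket relation into bracket relation.

Let $S=\{1,\dots,n+2\}$ and let $W\subseteq\R^{n+2}$ be open. A \textbf{solution} of $\kappa$ is a smooth map $\phi\colon W\to D_S$ such that
\[
\Bigl(\frac{\partial}{\partial u_s}\bigl(\pr_{N'\setminus\{s\}}\circ\,\phi\bigr)(u)\Bigr)_{s\in N'}\in\kappa
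\]
for all $u\in W$ and all $N'\subseteq S$ with $n+1$ elements. Here $N'$ is identified with $N$ by any bijection. The relation is \textbf{integrable} if a solution passes through each point of $D_S$.
\end{definition}

For $v\in J_p$ and a function $f$ on $\M$, set
\[
\delta_v(f)=\sum_{s\in N}\theta_s\,\dr\hat f(v_s)\in\Lambda_N^{|f|+1}.
\]
By \eqref{eq:chain}, we have $\delta_v(f)=\sum_a\delta_v(x^a)\,\widehat{\partial_af}(p)$. Moreover $\delta_{\psi v}=\psi\circ\delta_v$ for all permutations and homotheties $\psi$.

\begin{lemma}\label{lem:kernel}
In a chart, the linear map $J_p\to\prod_a\Lambda_N^{|a|+1}$, $v\mapsto(\delta_v(x^a))_a$, is surjective with kernel $\mathcal K_p$.
\end{lemma}

\begin{proof}
The coefficient of $\theta_I$ in $\delta_v(x^a)$ is $\sum_{s\in I}\pm\dr x^a_{I\setminus\{s\}}(v_s)$. Each linear coordinate of $J_p$ occurs in exactly one of these sums. So the map is surjective, and its kernel is spanned by the vectors with just two non-zero coordinates, which cancel in one sum.

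The generators of $\mathcal K_p$ are the tuples with $\dr\hat x^a(v_s)=\theta_{s'}w^a$, $\dr\hat x^a(v_{s'})=\theta_sw^a$ and all other entries zero, where $w^a\in\Lambda_{N_{ss'}}^{|a|-1}$. They lie in the kernel, since $\theta_s\theta_{s'}+\theta_{s'}\theta_s=0$, and they include the spanning vectors just found.
\end{proof}

\subsection{Equivalence of Lie $n$-algebroids with integrable bracket relations}

Suppose that $D$ has a Poisson structure $\pi$ as in Corollary \ref{cor:poisson}. Orient $N_s$ by $\theta_1\cdots\theta_{n+1}=\theta_s\theta_{N_s}$. Then $P$ carries the product Poisson structure $\pi\oplus(-\pi)\oplus\dots\oplus(-1)^n\pi$, and $TP\simeq(TD_{\underline n})^{n+1}$ carries its tangent lift.

\begin{theorem}\label{thm:algebroid}
Let $\M$ be an $[n]$-manifold and $D$ its symmetric $n$-fold vector bundle.
\begin{enumerate}
\item The formula
\[
\kappa_p=\{v\in J_p\mid\delta_v(f)=\widehat{Qf}(p)\text{ for all }f\}
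\]
defines a bijection between the vector fields $Q$ of degree $1$ on $\M$ and the bracket relations on $D$. A morphism relates two vector fields if and only if it preserves their relations.
\item $Q$ is homological if and only if $\kappa$ is integrable.
\item Let $\M$ be a Poisson (symplectic) $[n]$-manifold. Then $Q$ is compatible with the bracket if and only if $\kappa$ is coisotropic (Lagrangian) in $TP$.
\end{enumerate}
Hence Lie $n$-algebroids are equivalent to symmetric $n$-fold vector bundles with an integrable bracket relation. Poisson (symplectic) Lie $n$-algebroids are equivalent to Poisson (symplectic) symmetric $n$-fold vector bundles with an integrable coisotropic (Lagrangian) bracket relation.
\end{theorem}

\begin{proof}
(1) By the chain rule, it suffices to impose the equations of $\kappa_p$ for coordinates. By Lemma \ref{lem:kernel}, the affine subbundles modelled on $\mathcal K$ are locally the sets $\{\delta_v(x^a)=F^a(p)\}$, for arbitrary smooth maps $F^a\colon D_N\to\Lambda_N^{|a|+1}$. Such a subbundle is invariant if and only if the $F^a$ commute with permutations and homotheties.

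We have $|a|+1\leq n+1$. So by Corollary \ref{cor:n}, applied to $\M$ as an $[n+1]$-manifold, invariance means that $F^a=\hat Q^a$ for unique functions $Q^a$. The local vector fields $\sum_aQ^a\partial_a$ glue by uniqueness.

A morphism $\mu\colon\M\to\M'$ satisfies $\delta_{\mu v}(y)=\delta_v(\mu^*y)$. So it sends $\kappa$ into $\kappa'$ if and only if $\widehat{Q\mu^*y}=\widehat{\mu^*Q'y}$ on $D_N$ for all coordinates $y$ of $\M'$. These functions have degree at most $n+1$, so this means $Q\mu^*y=\mu^*Q'y$.

\medskip
(2) We solve the equations one variable at a time; compare \cite{SeSi20}. Work in a chart and identify $\theta_s$ with $\dr u_s$. A map $\phi\colon W\to D_S$ is then a collection of differential forms $\phi^a$ on $W$, of degrees $|a|$. It is a solution if and only if the forms
\[
F^a=\dr\phi^a-Q^a(\phi)
\]
vanish. For any $\phi$, the chain rule gives
\begin{equation}\label{eq:bianchi}
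\dr F^a=-\sum_bF^b\wedge(\partial_bQ^a)(\phi)-(Q^2x^a)(\phi).
\end{equation}
If $\kappa$ is integrable, then $\widehat{Q^2x^a}$ vanishes on $D_S$. Since $Q^2x^a$ has degree at most $n+2$, Corollary \ref{cor:n} gives $Q^2=0$.

Conversely, let $Q^2=0$ and $p\in D_S$. By induction on $k\leq n+2$, we construct forms $\phi^a$ near $0\in\R^k$ with $F^a=0$, whose value at $0$ is $\pr_{\underline k}(p)$. The case $k=0$ is trivial.

For the induction step, let $u=u_k$, and let $\iota$ be the contraction with $\partial_u$. Write $\phi^a=\alpha^a+\dr u\wedge\beta^a$, with $\alpha^a$ and $\beta^a$ free of $\dr u$. Take for $\beta^a$ the constant forms prescribed by $p$. The equations $\iota F^a=0$ then read
\[
\partial_u\alpha^a=\iota\,Q^a(\phi).
\]
This is a finite system of ordinary differential equations, with $u_1,\dots,u_{k-1}$ as parameters. Solve it near $0$, taking the forms from the previous step as initial values at $u=0$. Then $F^a$ vanishes along $u=0$, and $\partial_uF^a=\iota\,\dr F^a$. By \eqref{eq:bianchi}, this is a homogeneous linear system for the $F^a$. Hence $F^a=0$.

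\medskip
(3) Let $\mathfrak L_N$ be the part of degree $n$ of $\Lambda_N\otimes C^\infty(\M)$. For $\Phi\in\mathfrak L_N$, define a function on $P$ by
\[
H_\Phi=\sum_{s\in N}\br{\Phi|_{\theta_s=0}}_{N_s}.
\]
By \eqref{eq:bracket}, we have $\{H_\Phi,H_\Psi\}=H_{\{\Phi,\Psi\}}$. The Hamiltonian vector field of $H_\Phi$ is given on each factor by \eqref{eq:X}. It is therefore tangent to $D_N\subseteq P$, where it restricts to the vector field $X_\Phi$ defined by \eqref{eq:X} on $D_N$.

For $\Phi=\alpha f$ and $v\in J$, we have $\dr H_\Phi(v)=(-1)^{|\alpha|}\int_N\alpha\,\delta_v(f)$. Let $R_\Phi$ be a local extension to $P$ of the function $\int_N\widehat{Q\Phi}$ on $D_N$, and put $C_\Phi=\dr H_\Phi-R_\Phi$. The functions $C_\Phi$, together with the functions $G$ on $P$ that vanish on $D_N$, all vanish on $\kappa$. By Lemma \ref{lem:kernel}, they contain a system of defining equations for $\kappa$ in $TP$.

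Two functions of type $G$ commute on $TP$. The bracket $\{C_\Phi,G\}$ is the pullback of $\{H_\Phi,G\}$, which vanishes on $D_N$. Finally,
\[
\{C_\Phi,C_\Psi\}=\dr H_{\{\Phi,\Psi\}}-\{H_\Phi,R_\Psi\}+\{H_\Psi,R_\Phi\}.
\]
By \eqref{eq:X} and \eqref{eq:Delta}, for $\Phi=\alpha f$ and $\Psi=\beta g$ this equals on $\kappa$
\[
\int_N\bigl(Q\{\Phi,\Psi\}-\{\Phi,Q\Psi\}-\{Q\Phi,\Psi\}\bigr)^{\wedge}
=\pm\int_N\beta\alpha\,\widehat{\Delta(f,g)}.
\]
So $\kappa$ is coisotropic if $\Delta=0$.

Conversely, suppose that $\kappa$ is coisotropic, and let $f,g$ be coordinates. The function $\Delta(f,g)$ has degree $d=|f|+|g|-n+1\leq n+1$. It vanishes if $d<0$. Otherwise the products $\beta\alpha$ span $\Lambda_N^{n+1-d}$, and so $\Delta(f,g)=0$ by Corollary \ref{cor:n}.

In the symplectic case $r_d=r_{n-d}$, and Lemma \ref{lem:kernel} gives
\[
\dim\kappa=\dim P+\sum_dr_d\binom{n+1}{d}-\sum_dr_d\binom{n+1}{d+1}=\dim P .
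\]
So $\kappa$ is coisotropic if and only if it is Lagrangian.
\end{proof}

\begin{remark}
Integrability is a condition of finite order. By \eqref{eq:bianchi}, it suffices that each point of $D_S$ be the value $\phi(0)$ of a map for which the $F^a$ and their first derivatives vanish at $0$. This says that the tuples of partial derivatives of $\phi$ lie in $\kappa$ at $0$ and are tangent to $\kappa$ there.
\end{remark}

\subsection{Examples}

\begin{example}[Ordinary manifolds]
For an ordinary manifold $M$, we have $\G_S(M)=M$ if $S$ is pure, and $\G_S(M)=TM$ if $S$ is an opposite pair. For a Poisson structure on $M$, Theorem \ref{thm:poisson} with $m=0$ gives this structure on $\G_\emptyset(M)$, and its tangent lift on $TM$.
\end{example}

\begin{example}[Lie algebroids]
Let $n=1$, so that $D$ is a vector bundle $E$ with coordinates $(x^i,\xi^a)$. Write $Qx^i=\rho^i_a\xi^a$ and $Q\xi^c=-\frac12C^c_{ab}\xi^a\xi^b$. Here $D_N=E\times_ME$. Over $(e_1,e_2)$, the relation $\kappa$ consists of the pairs $(v_1,v_2)\in T_{e_2}E\times T_{e_1}E$ with
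\[
\dr x^i(v_1)=\rho^i_ae_1^a,\qquad \dr x^i(v_2)=\rho^i_ae_2^a,\qquad
\dr\xi^c(v_2)-\dr\xi^c(v_1)=C^c_{ab}e_1^ae_2^b .
\]
This is the graph of the canonical involution of \cite{LeMaMa05}. The solutions of $\kappa$ are the Lie algebroid morphisms $TW\to E$. Part (3) of Theorem \ref{thm:algebroid} says that a linear Poisson structure on $E$ defines a Lie bialgebroid if and only if $\kappa$ is coisotropic in $TE\times\overline{TE}$, where the bar reverses the sign of the Poisson structure.
\end{example}

\begin{example}[Courant algebroids]
Let $n=2$. The involutive double vector bundle of the symplectic $[2]$-manifold of a metric vector bundle $E$ is the cotangent double $T^*E$ \cite{Jotz18}. Courant algebroid structures on $E$ are the compatible homological vector fields on this $[2]$-manifold \cite{Roytenberg02}. By Theorem \ref{thm:algebroid}, they are therefore the integrable Lagrangian bracket relations in
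\[
TT^*E\times\overline{TT^*E}\times TT^*E .
\]
\end{example}

\end{document}
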